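\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P^2}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Star Surgery on the Pentagram and a Minimal Exotic $4$-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Karakurt and Starkston's theorem that star surgery produces a minimal symplectic exotic copy of the complex projective plane blown up eight times. The configuration of spheres is read off from the sides and axes of a regular pentagon. Minimality, originally established by a computer search for Seiberg-Witten basic classes, follows from the light cone lemma and the inequality $5^2<2\cdot\frac{73}{3}$.
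\end{abstract}

\maketitle

\section{Introduction}

In \cite{KS}, Karakurt and Starkston extended the rational blow-down of Fintushel and Stern \cite{FS} to an operation which they named \emph{star surgery}. One removes a convex neighborhood of a star-shaped configuration of symplectic spheres, and glues in a convex filling of the same contact boundary with smaller Euler characteristic. Their main application is the following.

\begin{theorem}[Theorem 1.1 of \cite{KS}]\label{t:main}
A star surgery on $\CP\#11\CPb$ yields a minimal symplectic $4$-manifold $X$, of symplectic Kodaira dimension $2$, which is homeomorphic but not diffeomorphic to $\CP\#8\CPb$.
\end{theorem}

Here minimality is meant in the strong sense: $X$ contains no smoothly embedded sphere of square $-1$. The proof in \cite{KS} finds the spheres in a blown-up elliptic fibration, and computes $\pi_1(X)$ by following a curve through a sequence of Kirby moves. Its longest step is minimality. This uses a gluing theorem along monopole $L$-spaces, the wall-crossing formula, the adjunction relations, and a computer search through $243000$ cohomology classes.

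In this paper we prove Theorem \ref{t:main}, with the same four-armed star surgery, without any of these tools. The spheres come from ten lines in the plane. For minimality we observe that if a symplectic $4$-manifold with $b_2^+=1$, $K^2>0$ and $K\cdot\omega>0$ contains a symplectic sphere of square $-1$, then
\begin{equation}\label{e:ineq}
(K\cdot\omega)^2>(K^2+1)\,\omega^2 .
\end{equation}
Our manifold has $K^2=1$, while $K\cdot\omega$ and $\omega^2$ are as close as we like to $5$ and $73/3$. So \eqref{e:ineq} fails. This one computation gives minimality, exoticness and the Kodaira dimension.

Besides standard facts, we quote three general theorems: the convexity theorem of Gay and Mark \cite{GM}, on which star surgery is based, Freedman's classification \cite{Fre}, and the equivalence of smooth and symplectic minimality \cite{Li06}. Gauge theory enters only through the last of these. No result of \cite{KS} is used in the proof.

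The first exotic $\CP\#8\CPb$ was the Barlow surface \cite{Ko}, and constructions continue to appear \cite{APY}. Park \cite{P} introduced the method of detecting an exotic rational blow-down by the sign of $K\cdot\omega$, and our computation of this number follows his and that of \cite{KS}. The search for basic classes in \cite{KS} goes back to Ozsv\'ath and Szab\'o \cite{OS}. Mihajlovi\'c \cite{Mih} avoided elliptic fibrations by rationally blowing down a configuration made from lines and conics. The ten sides and axes of the regular pentagon form a classical simplicial arrangement; see for instance \cite{KR}.

The work closest to our minimality argument is that of Reyes and Urz\'ua \cite[Theorem 2.3]{RU}; see also \cite[Proposition 2.4]{Su}. For a rational blow-down coming from a singular projective surface with ample canonical class, they choose the symplectic class to be essentially a multiple of $K$. An exceptional sphere would then have negative area, and they conclude by \cite{Li06}, as we do. The point of \eqref{e:ineq} is that when $b_2^+=1$ the two classes need only be roughly parallel, and that the most obvious symplectic form already achieves this. So there is no ampleness to verify, and the spheres need not be holomorphic. The light cone lemma, from which \eqref{e:ineq} follows, is a standard tool for such manifolds, and appears for example in Usher's work on minimality of symplectic sums \cite{U}.

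Section \ref{s:surgery} sets up the star surgery, and section \ref{s:filling} records the properties of the filling that we need. Section \ref{s:lines} describes the arrangement of lines. Theorem \ref{t:main} is proven in section \ref{s:exotic}. In section \ref{s:further}, which is not needed for the proof, we apply the same inequality to three manifolds built in \cite{KS}, including two whose minimality was left undecided there.

\section{Star surgery}\label{s:surgery}

\subsection{Description}
The operation rests on the following result, which we state for trees of spheres.

\begin{theorem}[Theorem 1.1 and Corollary 1.2 of \cite{GM}]\label{t:GM}
Let $C_1,\dots,C_n$ be symplectic spheres in a symplectic $4$-manifold $(Z,\omega)$ which meet $\omega$-orthogonally according to a negative definite tree. Suppose $s_i=\sum_j C_i\cdot C_j\leq0$ for every $i$. Form a surface $\Sigma$ by taking the connected sum of each $C_i$ with $|s_i|$ disks and then summing the pieces along the edges of the tree. Let $\tau$ be the product of the positive Dehn twists about all the necks. Then $\bigcup C_i$ has arbitrarily small plumbing neighborhoods $\St$ with strongly convex boundary, whose contact structure is supported by the open book $(\Sigma,\tau)$.

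Given a factorization of $\tau$ into positive Dehn twists about homologically essential curves, the corresponding Lefschetz fibration $\T$ over the disk is a Stein filling of $\partial\St$, and $X=(Z\setminus\operatorname{int}\St)\cup\T$ is symplectic.
\end{theorem}

The form $\omega_X$ on $X$ is obtained by scaling down the Stein form and extending $\T$ by a piece of the symplectization of its boundary, so that the contact forms on the two sides agree. We count this collar as a part of $\T$. Writing $W=Z\setminus\operatorname{int}\St$, we have
\begin{equation}\label{e:glue}
\omega_X|_W=\omega|_W,\qquad \omega_X|_{\T}\text{ is exact}.
\end{equation}
Nothing below depends on which contactomorphism is used for the gluing.

\subsection{The star surgery $(\St,\T)$}
From now on $\St$ is the plumbing of a central sphere $u_0$ of square $-5$ with four disjoint spheres $u_1,\dots,u_4$ of square $-2$, each meeting $u_0$ once. The classes $u_1,\dots,u_4$ and $2u_0+u_1+\dots+u_4$ are orthogonal, and the last has square $-12$. Hence $\St$ is negative definite and $\partial\St$ is a rational homology sphere. We have $\chi(\St)=6$ and $\sigma(\St)=-5$.

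Every $s_i$ equals $-1$, so $\Sigma$ is a disk with four holes. Put the holes at the corners of a square, number them cyclically, and let $D_I$ be the positive Dehn twist about the convex curve enclosing a set $I$ of holes. One neck is parallel to the outer boundary and two are parallel to each hole, so
\[
\tau=D_{1234}D_1^2D_2^2D_3^2D_4^2 .
\]
We take the direction of the numbering, which depends on the convention for composing maps, so that the lantern relation reads
\[
D_{A\cup B}D_{A\cup C}D_{B\cup C}=D_{A\cup B\cup C}D_AD_BD_C
\]
whenever the sets of holes $A,B,C$ follow one another in order. The next identity is a well-known generalized lantern relation; see \cite{H}.

\begin{lemma}\label{l:lantern}
$\tau=D_{12}D_{13}D_{23}D_{14}D_{24}D_{34}$.
\end{lemma}

\begin{proof}
The twists $D_i$ and $D_{1234}$ are central, and $D_{12}$ commutes with $D_{123}$. The lantern relations for $(1,2,3)$ and $(1,2,4)$, and then for $(\{1,2\},3,4)$, give
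\begin{align*}
(D_{12}D_{13}D_{23})(D_{14}D_{24})D_{34}
&=(D_{123}D_1D_2D_3)(D_{12}^{-1}D_{124}D_1D_2D_4)D_{34}\\
&=D_{12}^{-1}(D_{123}D_{124}D_{34})D_1^2D_2^2D_3D_4\\
&=D_{1234}D_1^2D_2^2D_3^2D_4^2.\qedhere
\end{align*}
\end{proof}

Let $\T$ be the Lefschetz fibration given by these six twists. By Theorem \ref{t:GM} we may replace $\St$ by $\T$ symplectically. This is the star surgery called $(\St_2,\T_2)$ in \cite{KS}.

\section{Algebraic topology of the filling}\label{s:filling}

\begin{proposition}\label{p:filling}
The filling satisfies $\pi_1(\T)=\Z/2$, $\chi(\T)=3$ and $\sigma(\T)=-2$. The map $\pi_1(\partial\T)\to\pi_1(\T)$ is onto.
\end{proposition}

\begin{proof}
The manifold $\T$ is $\Sigma\times D^2$ with a $2$-handle attached along each vanishing cycle. It therefore has one $0$-handle, four $1$-handles and six $2$-handles, and $\chi(\T)=3$. Turned upside down, all these handles have index at least two, which gives the surjectivity. Let $y_i$ be the loop which runs straight from the center of the square to the $i$th hole, around it, and back. Then
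\[
\pi_1(\T)=\langle y_1,\dots,y_4\mid y_iy_j=1\text{ for }i<j\rangle=\Z/2 .
\]
It follows that $b_2(\T)=2$. Filling in the holes of $\Sigma$ embeds $\T$ in a Lefschetz fibration with disk fibers and six vanishing cycles, that is, in $D^4\#6\CPb$. So no class in $\T$ has positive square. The intersection form is nondegenerate because $\partial\T$ is a rational homology sphere, and hence $\sigma(\T)=-2$.
\end{proof}

\section{The Pentagram}\label{s:lines}

Take a regular pentagon in $\R^2$ with center $p$. Let $L_1,\dots,L_5$ be the lines extending its sides, indexed cyclically modulo $5$, and let $A_i$ be the axis of symmetry perpendicular to $L_i$ (Figure \ref{f:pentagram}). Let $L_0$ be any line through $p$ which is not an axis. We regard all of these as complex lines in $\CP$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
\foreach \i in {1,...,5}{
 \begin{scope}[rotate={18+72*\i}]
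  \draw[thick] (1,-3.6)--(1,3.6);
  \draw[dashed] (-2,0)--(3.9,0);
  \fill (3.236,0) circle (2.6pt);
  \fill (-1.236,0) circle (2.6pt);
  \node at (4.35,0) {$A_{\i}$};
  \node at (1.38,2.1) {\small $L_{\i}$};
 \end{scope}}
\fill (0,0) circle (2.6pt);
\end{tikzpicture}
\caption{The sides, the axes, and the eleven points to be blown up. The line $L_0$ through the center is not drawn.}
\label{f:pentagram}
\end{figure}

The five sides are tangent to the inscribed circle, so no three are concurrent. They meet in ten points, which we call \emph{nodes}. Reflection in $A_i$ exchanges $L_{i-1}$ with $L_{i+1}$ and $L_{i-2}$ with $L_{i+2}$, so $A_i$ passes through the nodes $L_{i-1}\cap L_{i+1}$ and $L_{i-2}\cap L_{i+2}$. This accounts for all ten nodes. Distinct lines through $p$ meet nowhere else, so each node lies on exactly one axis and none lies on $L_0$.

Blow up $p$ and the ten nodes to obtain $Z=\CP\#11\CPb$. Let $h$ be the class of a line, $e_1$ the exceptional sphere over $p$, and $e_{2i},e_{2i+1}$ the exceptional spheres over the nodes on $A_i$. We use the same symbol for a surface, its homology class and the Poincar\'e dual, and likewise for a symplectic form and its class. For every small $\varepsilon>0$, the blow-up $Z$ has a K\"ahler form whose class and canonical class are
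\[
\omega=h-\varepsilon(e_1+\dots+e_{11}),\qquad K=-3h+e_1+\dots+e_{11}.
\]

\begin{lemma}\label{l:classes}
The spheres of $\St$ embed in $(Z,\omega)$ symplectically and $\omega$-orthogonally, with classes
\[
u_0=6h-e_1-2(e_2+\dots+e_{11}),\qquad u_i=h-e_1-e_{2i}-e_{2i+1}\quad(1\leq i\leq4).
\]
For $1\leq i\leq 4$ the sphere $e_{2i}$ meets the configuration transversely in exactly three points, one on $u_i$ and two on $u_0$.
\end{lemma}

\begin{proof}
The proper transforms $\widetilde L_1,\dots,\widetilde L_5$ are disjoint, and each meets $\widetilde L_0$ once. Symplectically smoothing these five double points turns this tree of six spheres into a single sphere $u_0$. The proper transforms $u_i=\widetilde A_i$, for $1\leq i\leq 4$, are disjoint from each other and from $\widetilde L_j$ for all $j\neq i$, including $j=0$. Each $u_i$ meets $\widetilde L_i$ once, at the midpoint of a side of the pentagon. The classes are as stated, so $u_0^2=36-1-40=-5$ and $u_i^2=-2$.

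The four intersections are transverse and positive, so a small isotopy supported near them makes them $\omega$-orthogonal \cite[Lemma 2.3]{G}. The smoothings and the isotopy take place away from the exceptional spheres. The last claim thus follows from the fact that the lines through a node are two sides and one axis.
\end{proof}

\section{A Symplectic Exotic $\CP\#8\CPb$}\label{s:exotic}

\subsection{The Construction}
Perform the star surgery on the configuration of Lemma \ref{l:classes}. The result is the symplectic manifold
\[
X=W\cup_\partial\T,\qquad\text{where }W=Z\setminus\operatorname{int}\St .
\]

\begin{lemma}\label{l:homeo}
There is a homeomorphism $X\cong\CP\#8\CPb$, and the canonical class of $X$ has $K_X^2=1$.
\end{lemma}

\begin{proof}
Let $m_i\subset\partial\St$ be a meridian of $u_i$. Since $Z$ is simply connected, $m_0,\dots,m_4$ normally generate $\pi_1(W)$. By Proposition \ref{p:filling} and van Kampen's theorem, $\pi_1(W)\to\pi_1(X)$ is onto. So $X$ is simply connected if every $m_i$ is null-homotopic in $X$.

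The sphere $u_1$ has square $-2$ and meets only $u_0$, which gives the relation $m_0=2m_1$ in $H_1(\partial\St)$. Hence $m_0$ is trivial in $H_1(\T)=\pi_1(\T)=\Z/2$, and so in $\pi_1(X)$. For $1\leq i\leq4$, the sphere $e_{2i}$ punctured at its three intersections with the configuration expresses $m_i$ in $\pi_1(W)$ as a product of two conjugates of $m_0^{-1}$. Thus $m_i$ is also trivial in $\pi_1(X)$.

Next,
\[
\chi(X)=14-6+3=11,\qquad \sigma(X)=-10+5-2=-7 .
\]
So $b_2^+(X)=1$ and $b_2^-(X)=8$. The intersection form is odd, since its signature is not divisible by $8$, and is therefore $\langle1\rangle\oplus8\langle-1\rangle$. By Freedman \cite{Fre}, closed simply connected smooth $4$-manifolds with isomorphic intersection forms are homeomorphic. Finally $K_X^2=2\chi(X)+3\sigma(X)=1$.
\end{proof}

\subsection{Kodaira dimension}
By definition \cite{Li06}, a minimal symplectic $4$-manifold has Kodaira dimension $2$ when $K^2>0$ and $K\cdot\omega>0$. We now compute $K_X\cdot\omega_X$, and along with it $\omega_X^2$.

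\begin{lemma}\label{l:numbers}
If $\varepsilon$ is small enough, then $K_X\cdot\omega_X>0$ and $(K_X\cdot\omega_X)^2<2\,\omega_X^2$.
\end{lemma}

\begin{proof}
Since $\partial\St$ is a rational homology sphere, restriction gives orthogonal splittings
\[
H^2(Z;\R)=H^2(W;\R)\oplus H^2(\St;\R),\qquad H^2(X;\R)=H^2(W;\R)\oplus H^2(\T;\R).
\]
The first identifies $H^2(W;\R)$ with the orthogonal complement of $u_0,\dots,u_4$, and restriction to $W$ with the orthogonal projection $a\mapsto\bar a$ onto this complement. By \eqref{e:glue}, in the second splitting $\omega_X=(\bar\omega,0)$ and $K_X=(\bar K,K_X|_{\T})$. Hence
\begin{equation}\label{e:project}
K_X\cdot\omega_X=\bar K\cdot\bar\omega=K\cdot\bar\omega,\qquad \omega_X^2=\bar\omega^2 .
\end{equation}
As $\varepsilon\to0$, these numbers tend to $K\cdot\bar h$ and $\bar h^2=h\cdot\bar h$.

By Lemma \ref{l:classes} we have $h\cdot u_0=6$ and $K\cdot u_0=3$, while $h\cdot u_i=1$ and $K\cdot u_i=0$ for $i\geq1$. The projection of $h$ is
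\[
\bar h=h+\tfrac83\,u_0+\tfrac{11}{6}(u_1+u_2+u_3+u_4),
\]
because this class pairs with $u_0$ to give $6-\frac{40}3+\frac{22}3=0$, and with each other $u_i$ to give $1+\frac83-\frac{11}3=0$. Therefore
\[
K\cdot\bar h=-3+8=5,\qquad h\cdot\bar h=1+16+\tfrac{22}3=\tfrac{73}3 .
\]
The lemma follows since $5>0$ and $5^2<2\cdot\frac{73}3$.
\end{proof}

\subsection{Minimality}
Recall the light cone lemma, which is the Cauchy-Schwarz inequality for a real form of signature $(1,n)$. The classes of positive square form two opposite cones. Two such classes $a,b$ lie in the same cone exactly when $a\cdot b>0$, and in that case $a\cdot b\geq\sqrt{a^2\,b^2}$.

\begin{lemma}\label{l:criterion}
Let $(M,\omega)$ be a closed connected symplectic $4$-manifold with $b_2^+=1$ and canonical class $K$. Suppose that
\[
K^2>0,\qquad K\cdot\omega>0,\qquad (K\cdot\omega)^2\leq(K^2+1)\,\omega^2 .
\]
Then $M$ contains no symplectically embedded sphere of square $-1$.
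\end{lemma}

\begin{proof}
Suppose $E$ is such a sphere. Then $E\cdot\omega>0$, and $K\cdot E=-1$ by the adjunction formula. Thus
\[
(K-E)^2=(K-E)\cdot K=K^2+1>0 .
\]
So $K-E$ lies in the same cone as $K$, which is the cone containing $\omega$. The light cone lemma gives
\[
K\cdot\omega>(K-E)\cdot\omega\geq\sqrt{(K^2+1)\,\omega^2},
\]
contrary to the hypothesis.
\end{proof}

To pass from symplectic spheres to smooth ones we use the following standard consequence of the work of Taubes \cite{T}, Li and Liu \cite{LL}, and Li \cite{Li99}.

\begin{theorem}[Proposition 2.1 of \cite{Li06}]\label{t:Li}
If a closed symplectic $4$-manifold contains a smoothly embedded sphere of square $-1$, then it contains a symplectically embedded sphere of square $-1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Construct $X$ with $\varepsilon$ as in Lemma \ref{l:numbers}. By Lemma \ref{l:homeo}, $X$ is homeomorphic to $\CP\#8\CPb$ and $K_X^2=1$. By Lemmas \ref{l:numbers} and \ref{l:criterion} it contains no symplectic sphere of square $-1$, and by Theorem \ref{t:Li} it contains no smooth one. So $X$ is minimal. A diffeomorphism from $\CP\#8\CPb$ to $X$ would preserve orientation, as both have signature $-7$, and would carry an exceptional sphere to a sphere of square $-1$. Hence there is none. Since $X$ is minimal with $K_X^2>0$ and $K_X\cdot\omega_X>0$, its Kodaira dimension is $2$.
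\end{proof}

\section{Minimality of Other Star Surgeries}\label{s:further}

In this section only, we take as given the constructions of \cite[Sections 5.1--5.3]{KS}. They replace plumbings $\St_2$, $\mathcal Q$ and $\mathcal U$ in blow-ups of $\CP$ by Stein fillings, and yield symplectic manifolds homeomorphic to $\CP\#k\CPb$ for $k=8,7,6$ respectively. Take all the blow-ups to be small, so that $\omega$ is close to $h$. Equation \eqref{e:project} holds as before. So Lemma \ref{l:criterion} and Theorem \ref{t:Li} prove minimality as soon as
\begin{equation}\label{e:test}
K\cdot\bar h>0\qquad\text{and}\qquad (K\cdot\bar h)^2<(10-k)\,\bar h^2 .
\end{equation}
These numbers depend only on the plumbing graph and on the degrees $h\cdot u$ of its spheres $u$.

\begin{remark}
The spheres of $\St_2$ in \cite{KS} have the same homology classes as those in Lemma \ref{l:classes}. We do not claim that the resulting manifold is diffeomorphic to our $X$. However, Lemma \ref{l:numbers} applies to it unchanged, so the computer search can be omitted for the original example as well.
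\end{remark}

\begin{remark}
The examples with $k=7,6$ are also minimal. In the tables below the central sphere comes first, followed by the four arms, each read outwards. The last row lists the coefficients in $\bar h=h+\sum x_u u$, which can be checked from the equations $\bar h\cdot u=0$.
\[
\begin{array}{c||c|c|cc|cc|c}
\mathcal Q:\ u^2&-5&-2&-2&-2&-2&-3&-3\\
h\cdot u&6&2&1&1&1&1&1\\
261\,x_u&822&672&809&535&702&321&361
\end{array}
\]
\[
\begin{array}{c||c|ccc|cc|cc|c}
\mathcal U:\ u^2&-5&-2&-2&-3&-2&-3&-2&-3&-3\\
h\cdot u&7&1&0&1&1&0&0&1&1\\
1445\,x_u&4720&4610&3055&1500&3699&1233&3121&1522&2055
\end{array}
\]
Using $K\cdot u=-2-u^2$, we find for $\mathcal Q$ that $K\cdot\bar h=\frac{2365}{261}$ and $\bar h^2=\frac{9265}{261}$, so $(K\cdot\bar h)^2<83<3\bar h^2$. For $\mathcal U$ we find $K\cdot\bar h=\frac{16135}{1445}$ and $\bar h^2=\frac{47871}{1445}$, so $(K\cdot\bar h)^2<125<4\bar h^2$. In both cases \eqref{e:test} holds.
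\end{remark}

\end{document}
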